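\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm.\ #1}\ }

\newcommand{\cC}{\mathcal C}
\newcommand{\PP}{\mathbf P}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\title{Lifting harmonic morphisms of metric graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

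\begin{document}

\begin{abstract}
Amini, Baker, Brugall\'e and Rabinoff proved that a tame finite harmonic
morphism of metric graphs lifts to a morphism of metrized complexes, and from
there to a morphism of algebraic curves. We give a short proof of both steps
which uses neither fundamental groups nor Hurwitz numbers. The proof shows that
a lift to curves exists in every residue characteristic, with no tameness
hypothesis. For a tame morphism of graphs we also obtain tame residue maps,
except in one situation in characteristic $2$ where they cannot exist.
\end{abstract}

\maketitle

{\small We fix an algebraically closed field $K$, complete for a nontrivial
non-Archimedean valuation $\val=-\log|\cdot|$. We write $R$, $\fm$, $k$ and
$\Lambda$ for its valuation ring, maximal ideal, residue field and value group,
and $p\ge0$ for the characteristic of $k$. When $p=0$, every positive integer
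counts as prime to $p$.}

\section{Introduction}

\para{}
A finite morphism of smooth proper $K$-curves restricts, on suitable skeleta,
to a finite harmonic morphism of metric graphs. This paper is about the
converse:
\begin{itemize}
\item[(Q)] Does every finite harmonic morphism of $\Lambda$-metric graphs arise
in this way?
\end{itemize}
Amini, Baker, Brugall\'e and Rabinoff \cite[Theorem~3.11]{ABBR2} showed that
the answer is yes for \emph{tame} morphisms, those whose expansion factors are
prime to $p$. In their theorem the genera at the vertices of the target are
prescribed, and the maps of residue curves are tamely ramified. We prove the
following form of it. The terminology is recalled in Section~\ref{sec:prelim}.

\begin{thm*}
Let $\phi:\Gamma'\to\Gamma$ be a finite harmonic morphism of $\Lambda$-metric
graphs, and let $g$ be a genus function on $\Gamma$.
\begin{enumerate}
\item For some genus function $g'$ on $\Gamma'$, the morphism
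$(\Gamma',g')\to(\Gamma,g)$ underlies a separable morphism of metrized
complexes, which in turn lifts to a finite morphism of triangulated punctured
$K$-curves.
\item If $\phi$ is tame, then the morphism of metrized complexes in
\textup{(1)} can be chosen tame, unless
\begin{equation}\tag{$*$}\label{eq:exc}
p=2\ \text{ and some $v'\in\Gamma'$ has $d_{v'}(\phi)=2$ and $g(\phi(v'))=0$.}
\end{equation}
In case \eqref{eq:exc} no tame choice exists.
\end{enumerate}
\end{thm*}

This is the combination of Theorems~\ref{thm:complex} and~\ref{thm:curve}.
Part~(1) answers (Q) with no condition on the expansion factors. The exception
\eqref{eq:exc} is missing from the statement in the arXiv version of
\cite{ABBR2}, and it does occur (Example~\ref{eg:two}). By~(1), it has no effect
on liftability to curves.

\para{The method.}
The proof in \cite{ABBR2} has two halves. The first produces covers of residue
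curves with given ramification profiles. It uses the presentation of the
fundamental group of a punctured curve and a non-vanishing theorem for Hurwitz
numbers when $p=0$, and a sequence of degenerations when $p>0$. The second half,
which is also needed for those degenerations, is the lifting theorem of
\cite{ABBR1}. That theorem rests on the theory of the tame fundamental group and
on a study of covers of star-shaped curves.

Much of this work serves to control the branch locus, on which (Q) imposes no
condition. Once extra branch points may fall where they like, both halves become
easy. A cover with given profiles is defined by a single polynomial, which the
Chinese remainder theorem provides. A generically \'etale cover of nodal curves
lifts uniquely where it is \'etale. At each of the finitely many other points it
is given by a formula $x=\alpha u^m$ with $\alpha$ a unit, and we lift it by
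lifting $\alpha$. Uniqueness on the \'etale locus makes these local lifts glue.

This proves (1), and it proves (2) when $p=0$ or $p>\deg\phi$. For the remaining
cases of (2) we replace the polynomial by a cover pasted together, in one step,
from copies of $z\mapsto z^m$.

\para{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions and the general facts that we
use: invariance of \'etale morphisms under thickenings, GAGA, and the description
of the skeleton of a single semistable model. No result of \cite{ABBR1} or
\cite{ABBR2} is used. Residue covers are constructed in
Section~\ref{sec:complex} and lifted to $K$ in Section~\ref{sec:curve}.

\para{Related work.}
Lifting theorems for tame covers of nodal curves were proved by Sa\"idi
\cite{Sai} and Wewers \cite{Wew} before \cite{ABBR1}. The lifting theorem of
\cite{ABBR1} also classifies the lifts of a tame covering and their
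automorphisms, which we do not attempt. Brezner and Temkin \cite{BT} lift
minimally wild morphisms. They allow inseparable residue maps and prescribe the
different, but the wild local degrees must equal $p$.

The techniques below are not new; our contribution is to assemble them into a
direct proof. Prescribing the local behavior of a field extension by
approximating a polynomial is classical. Pasting cyclic covers is Harbater's
method \cite{Har}, which we use in the analytic form found in \cite{Liu95,Pop}.
The specialization argument that follows it is standard and is also used in
\cite{ABBR2}. Lemma~\ref{lem:glue} is a Zariski-local form of the local--global
principle for deforming covers; compare \cite{GM,HS,BM}. The normal form at a
node comes from the theory of admissible covers \cite{HM,Moc}. Lifting of
separable covers over a discrete valuation ring, without a tameness hypothesis,
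is discussed by Liu \cite{Liu03}, and Theorem~\ref{thm:curve} should be seen as
a result of the same kind which keeps track of punctures and skeleta.

\section{Metrized complexes and semistable models}\label{sec:prelim}

In this section we recall the definitions of \cite{ABBR1,ABBR2} and state the
background results.

\para{Metric graphs.}\label{par:graphs}
A \emph{$\Lambda$-metric graph} is a finite connected graph whose edges have
positive lengths in $\Lambda\cup\{\infty\}$. Each infinite edge joins a finite
vertex to a $1$-valent \emph{infinite vertex}. A \emph{genus function} assigns a
non-negative integer to each finite vertex, and is zero elsewhere.

A \emph{finite morphism} $\phi:\Gamma'\to\Gamma$ is a continuous map which, for
suitable vertex sets, takes each edge $e'$ onto an edge by a dilation with a
positive integer \emph{expansion factor} $d_{e'}(\phi)$. It is \emph{harmonic} if
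it is surjective and, for each $v'\in\Gamma'$, the expansion factors of the
directions at $v'$ above a given direction at $\phi(v')$ have a sum
$d_{v'}(\phi)$ which is independent of that direction. (If $\Gamma$ is a point,
the positive integer $d_{v'}(\phi)$ is part of the data.)

Since $\Lambda$ is divisible, we may subdivide $\Gamma$ until it has no loop
edges, and take the preimages of its vertices as the vertices of $\Gamma'$.
\emph{From now on, no graph has a loop edge.}

\para{Metrized complexes of curves.}
A \emph{cover} is a finite morphism of smooth proper connected curves. Its
\emph{profile} over a point is the partition of its degree formed by the
ramification indices in the fiber. It is \emph{tame} if it is separable and all
its ramification indices are prime to $p$.

A \emph{metrized complex} $\cC$ on $(\Gamma,g)$ consists of a smooth proper
connected $k$-curve $C_v$ of genus $g(v)$ for each finite vertex $v$, with
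distinct marked points indexed by the edges at $v$. A \emph{morphism}
$\cC'\to\cC$, always understood to be finite and harmonic, consists of a finite
harmonic morphism $\phi$ of the graphs and covers
$\phi_{v'}:C'_{v'}\to C_{\phi(v')}$ of degree $d_{v'}(\phi)$. The points of
$C'_{v'}$ above the marked point of an edge $e$ must be exactly the marked points
of the edges $e'$ at $v'$ above $e$, with ramification indices $d_{e'}(\phi)$.
The morphism is \emph{separable}, or \emph{tame}, if every $\phi_{v'}$ is.

Identifying the two marked points of each finite edge turns $\coprod C_v$ into a
connected nodal curve $N(\cC)$. Its \emph{marked points} are the nodes and the
smooth points indexed by the infinite edges. A morphism $\cC'\to\cC$ induces a
finite morphism $N(\cC')\to N(\cC)$, under which a point is a node, or is marked,
if and only if its image is.

\para{Formal and analytic geometry.}
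A formal $R$-scheme $\fX$ is \emph{admissible} if it is flat and topologically of
finite presentation; all of ours are separated. Its special fiber is $\fX_k$. A
\emph{lift} of a $k$-morphism $U\to\fX_k$ is a morphism $\fU\to\fX$ of admissible
formal schemes having it as special fiber. We use three general facts.
\begin{itemize}
\item[(E1)] Every \'etale morphism $U\to\fX_k$ of separated $k$-schemes of finite
type has an \'etale lift $\fU\to\fX$. If $\fU\to\fX$ is \'etale and $\fT\to\fX$
is any morphism of admissible formal schemes, then reduction is a bijection
$\operatorname{Hom}_\fX(\fT,\fU)\to\operatorname{Hom}_{\fX_k}(\fT_k,\fU_k)$.
\item[(E2)] Every lift of an \'etale morphism is \'etale.
\item[(G)] If $X$ is a proper scheme over a complete non-Archimedean field, then
every analytic space finite over $X^\an$ is the analytification of a finite
$X$-scheme.
\end{itemize}
The first two are \cite[18.1.2 and 17.8.2]{EGA}, applied modulo the powers of a
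nonzero $\varpi\in\fm$. They need no Noetherian hypothesis, and they apply
because $\Spec R/\varpi^n$ is a single point. The third is GAGA
\cite[\S3.4]{Ber}.

\para{Models and skeleta.}\label{par:models}
Put $\fB=\Spf R\langle x\rangle$ and $\fS_c=\Spf R\langle x,y\rangle/(xy-c)$ for
$0\ne c\in\fm$. A \emph{chart} at a closed point $\xi$ of an admissible formal
scheme is an \'etale morphism from a neighborhood of $\xi$ to $\fB$ or to some
$\fS_c$, taking $\xi$ to the origin of the special fiber. A \emph{model} of a
metrized complex $\cC$ is an admissible formal scheme $\fX$, with a chart chosen
at each closed point, such that:
\begin{itemize}
\item $\fX_k=N(\cC)$, and the generic fiber is $X^\an$ for a proper $K$-curve
$X$;
\item at the node of a finite edge $e$, the chart has $\val(c)=\ell(e)$, the
length of $e$.
\end{itemize}

We recall the standard structure theory; see \cite[Propositions~2.2 and
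2.3]{BL}, \cite[\S\S2.4, 4.3]{Ber} and \cite[\S\S3--4]{BPR}. The curve $X$ is
smooth and connected. There is a reduction map $X^\an\to\fX_k$, functorial in
$\fX$, whose fibers are called \emph{formal fibers}. The formal fiber of the
generic point of $C_v$ is one point, of type $2$, with residue curve $C_v$. Let
$V$ be the set of these points. The coordinate $x$ of the chart identifies the
formal fiber of a smooth closed point with the disc $|x|<1$, and that of a node
with the annulus $|c|<|x|<1$. Let $D\subset X(K)$ consist of the points $x=0$ in
the formal fibers of the smooth marked points.

Then $(X,V\cup D)$ is a \emph{triangulated punctured curve} with associated
metrized complex $\cC$, and every such curve comes from a model of $\cC$. Its
\emph{skeleton} $\Sigma\cong\Gamma$ consists of $V$ and of the Gauss points
\[ \Bigl|\sum a_nx^n\Bigr|=\max|a_n|r^n \]
in the formal fibers of the marked points, where $r=0$ gives the points of $D$.
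The length parameter on each edge is $-\log|x|$.

A \emph{finite morphism} $(X',V'\cup D')\to(X,V\cup D)$ is a finite morphism
$X'\to X$ under which $V$, $D$, $\Sigma$ have preimages $V'$, $D'$, $\Sigma'$. It
\emph{lifts} $\cC'\to\cC$ if it induces the given maps on skeleta and on residue
curves.

\section{Lifting morphisms of metric graphs to metrized complexes}
\label{sec:complex}

In this section we prove the first half of the main theorem.

\begin{thm}\label{thm:complex}
Let $\phi:\Gamma'\to\Gamma$ be a finite harmonic morphism and $g$ a genus
function on $\Gamma$. Then $\phi$ underlies a separable morphism $\cC'\to\cC$,
where $\cC$ is a metrized complex on $(\Gamma,g)$. If $\phi$ is tame, then
$\cC'\to\cC$ can be chosen tame if and only if \eqref{eq:exc} does not hold.
\end{thm}

This will follow from two existence statements for covers. In both, $C$ is a
smooth proper connected $k$-curve, $\xi_1,\dots,\xi_s\in C(k)$ are distinct
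points, and $\mu_1,\dots,\mu_s$ are partitions of an integer $d\ge1$.

\begin{prop}\label{prop:sep}
There is a separable cover $C'\to C$ of degree $d$ with profile $\mu_i$ over
$\xi_i$ for every $i$.
\end{prop}

\begin{proof}
By adding two points, we may assume that $(d)$ and $(1,\dots,1)$ occur among the
$\mu_i$. Let $\Spec A\subset C$ be an affine open set containing all the $\xi_i$.
For each $i$, let $\fm_i\subset A$ be the ideal of $\xi_i$, choose
$\tau_i\in\fm_i\setminus\fm_i^2$, and choose a monic $P_i\in k[z]$ whose root
multiplicities are the parts of $\mu_i$. By the Chinese remainder theorem there
is a monic $F\in A[z]$ of degree $d$ with
\[ F\equiv P_i(z)-\tau_i \pmod{\fm_i^2}\qquad\text{for all } i. \]
At a point with $\mu_i=(d)$, the polynomial $F$ is Eisenstein after a translation
of $z$. So $k(C)[z]/(F)$ is a field, and it defines a cover $C'\to C$ of degree
$d$. The curve $F=0$ is smooth above $\xi_i$, because
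$\partial F/\partial\tau_i=-1$ there. Hence the fiber of $C'$ over $\xi_i$ is
$\Spec k[z]/(P_i)$, and the profile is $\mu_i$. One of these fibers is reduced,
so the cover is separable.
\end{proof}

If $p=0$ or $p>d$, this cover is tame. The next proposition is needed only to
obtain tameness in small characteristic.

\begin{prop}\label{prop:tame}
Suppose that all parts of the $\mu_i$ are prime to $p$, and that
$(p,d)\ne(2,2)$. Then there is a tame cover $C'\to C$ of degree $d$ with profile
$\mu_i$ over $\xi_i$ for every $i$.
\end{prop}

\begin{proof}
We may assume $d\ge2$. For each $i$, divide $\{1,\dots,d\}$ into blocks whose
sizes are the parts of $\mu_i$. Let $r=3$ if $p=2$ and $r=2$ otherwise, so that
$r\le d$. For $j=1,\dots,d-r+1$, add to the $\xi_i$ a new point whose blocks are
$\{j,\dots,j+r-1\}$ and singletons. All block sizes are prime to $p$.

Let $L$ be the completed algebraic closure of $k(\!(t)\!)$. A local parameter
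$\tau_i$ at $\xi_i$ identifies the residue disc $D_i\subset C_L^\an$ of $\xi_i$
with $\{|\tau_i|<1\}$. Remove from each $D_i$ the closed disc $|\tau_i|\le|t|$.
What remains of $C_L^\an$ is a connected open set $W$, which meets $D_i$ in the
annulus $A_i=\{|t|<|\tau_i|<1\}$.

For a block $B$ of size $m$ at $\xi_i$, let $Z_{i,B}\to D_i$ be the part above
$D_i$ of the cover $\PP^1\to\PP^1$, $z\mapsto\tau_i$, defined by
\[ z^m=1-t/\tau_i . \]
It is totally ramified over $\tau_i=0$ and $\tau_i=t$, hence connected, and it is
\'etale elsewhere. Over $A_i$ it splits into $m$ sheets, because the binomial
series for $(1-t/\tau_i)^{1/m}$ converges there. Take $d$ copies
$W_1,\dots,W_d$ of $W$, and for each $(i,B)$ identify these $m$ sheets with the
copies of $A_i$ in the $W_j$ with $j\in B$. The result is a smooth analytic
curve, finite of degree $d$ over $C_L^\an$. It is connected, since the added
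blocks join each $W_j$ to $W_{j+1}$. By (G) it comes from a cover $f:Z\to C_L$,
which is tame and has profile $\mu_i$ over $\xi_i$.

It remains to specialize. Let $\{b\}$ be the finite set formed by the $\xi_i$ and
the branch points of $f$, and write $f^*(b)=\sum e_{b'}(b')$. By
\cite[\S\S8, 9, 17.7]{EGA}, these data spread out over a finitely generated
$k$-subalgebra $A\subset L$ in such a way that $Z$ is smooth and proper over $A$
with geometrically connected fibers, $f$ is finite and flat of degree $d$, the
$b$ and the $b'$ form families of disjoint sections, the equalities of divisors
still hold, and $f$ is \'etale away from the $b'$. The sections $\xi_i$ are
constant. The fiber over any closed point of $\Spec A$ is the required cover of
$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Choose any metrized complex $\cC$ on $(\Gamma,g)$. Let $v'$ be a finite vertex of
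$\Gamma'$ and $v=\phi(v')$. For each edge $e$ at $v$, the expansion factors of
the edges at $v'$ above $e$ form a partition of $d_{v'}(\phi)$.
Proposition~\ref{prop:sep} gives a separable cover $C'_{v'}\to C_v$ with these
profiles over the marked points. Label the points of these fibers by the
corresponding edges at $v'$. This defines $\cC'\to\cC$.

Now suppose that $\phi$ is tame. Proposition~\ref{prop:tame} supplies a tame
cover at $v'$ unless $p=d_{v'}(\phi)=2$. In that case all the partitions are
$(1,1)$, and a double cover is tame if and only if it is \'etale. If $g(v)=0$
there is no such cover, by the Riemann--Hurwitz formula. This obstruction is
independent of the vertex sets: a point of even local degree must be a finite
vertex, since all expansion factors are odd.

If $p=2$ and $g(v)\ge1$, choose $C_v$ at the outset to be the Artin--Schreier
curve $y^2+y=x^{2g(v)-1}+x^{-1}$, which has genus $g(v)$. The equation
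$z^2+z=x^{-1}$ defines a double cover of $C_v$. It is connected because the
quadratic extensions $k(x,y)$ and $k(x,z)$ of $k(x)$ have different branch loci.
It is \'etale away from $x=0$, and it is \'etale above $x=0$ because
$(y+z)^2+(y+z)=x^{2g(v)-1}$. We use this cover at every $v'$ of local degree $2$
above $v$.
\end{proof}

\begin{eg}\label{eg:two}
Let $p=2$, let $\Gamma$ be a segment with $g=0$, and let $\Gamma'$ be a circle
made of two edges, each mapping isometrically onto $\Gamma$. This morphism is
tame, and \eqref{eq:exc} holds at both vertices. So it underlies no tame morphism
of metrized complexes. It nevertheless lifts to curves, for instance to the
quotient of a Tate curve by $\pm1$.
\end{eg}

\section{Lifting morphisms of metrized complexes to curves}\label{sec:curve}

The following theorem completes the proof.

\begin{thm}\label{thm:curve}
Let $\cC$ be a metrized complex.
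\begin{enumerate}
\item There is a triangulated punctured $K$-curve $(X,V\cup D)$ with metrized
complex $\cC$.
\item For any such curve, every separable morphism $\cC'\to\cC$ lifts to a finite
morphism $(X',V'\cup D')\to(X,V\cup D)$.
\end{enumerate}
\end{thm}

Both parts come from one lemma.

\begin{lem}\label{lem:glue}
Let $\fX$ be an admissible formal scheme, and let $f:Y\to\fX_k$ be a finite
morphism which is \'etale outside a finite set $S\subset Y$ of closed points.
Suppose given, for each $\eta\in S$, a lift $\fU_\eta\to\fX$ of the restriction
of $f$ to an open neighborhood $U_\eta$ of $\eta$. Then $f$ has a finite lift
$\fY\to\fX$ which is \'etale outside $S$ and agrees with $\fU_\eta\to\fX$ near
each $\eta\in S$.
\end{lem}

\begin{proof}
Shrink $U_\eta$ so that it contains no other point of $S$, and lift
$Y\setminus S$ by (E1). We now have lifts over an open covering of $Y$ in which
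any two distinct members meet inside $Y\setminus S$. On such an overlap both
lifts are \'etale over $\fX$, by (E2). By (E1) there is a unique
$\fX$-isomorphism between them which reduces to the identity. Uniqueness gives
the cocycle condition, so the lifts glue to a lift $\fY\to\fX$. Modulo
$\varpi^n$, this morphism is of finite type and agrees with $f$ on reduced
subschemes. It is therefore proper with finite fibers, hence finite.
\end{proof}

We will also use the following way of making charts. Let $\eta$ be a closed point
of a nodal curve with smooth components. If $\eta$ is smooth, a local parameter
$u$ defines an \'etale map from a neighborhood $U$ of $\eta$ to $\fB_k$. If
$\eta$ is a node, take local parameters $u$ and $w$ on its two branches, each
extended by zero on the other branch. They define an \'etale map
$U\to(\fS_c)_k$, for whichever $c$ we like. By (E1), $U$ is then the special
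fiber of an admissible $\fU$ with a chart to $\fB$ or $\fS_c$. We again write
$u$, or $u$ and $w$, for the coordinates of this chart. After shrinking $U$, any
given function regular at $\eta$ lifts to $\fU$.

\begin{proof}[Proof of Theorem~\ref{thm:curve}(1)]
On each $C_v$ choose a rational function with simple zeros at all the marked
points and at one further point. These functions are separable and agree at the
nodes. So they define a finite morphism $h:N(\cC)\to\PP^1_k$ which is \'etale
outside a finite set $S$. At each $\eta\in S$ make a chart $\fU_\eta$ as above,
taking $\val(c)=\ell(e)$ at the node of an edge $e$. One of $h$ and $1/h$ is
regular at $\eta$, and a lift of it maps $\fU_\eta$ to the formal completion
$\fP$ of $\PP^1_R$. Lemma~\ref{lem:glue} gives a finite lift $\fX\to\fP$ of $h$.
It has charts at the points of $S$ by construction, and elsewhere because it is
\'etale over $\fP$. Its generic fiber is algebraic by (G). Thus $\fX$ is a model
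of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}(2)]
Let $\fX$ be a model of $\cC$ giving rise to $(X,V\cup D)$, and let
$f:N(\cC')\to\fX_k$ be the morphism induced by $\cC'\to\cC$. Let $S$ consist of
the marked points of $N(\cC')$ and the ramification points of the $\phi_{v'}$. By
separability $S$ is finite, and $f$ is \'etale outside $S$.

\smallskip
\emph{The local lifts.} Let $\eta\in S$ have ramification index $m$. Suppose
first that $\eta$ is the node of an edge $e'$, so that $m=d_{e'}(\phi)$ on both
branches. Let $x,y$ be the coordinates of the chart at $f(\eta)$, with $xy=c$.
Choose local parameters $u,w$ at $\eta$ as above. Then $f^*x=au^m$ on one branch
and $f^*y=bw^m$ on the other, where $a$ and $b$ are units. Scaling $u$ and $w$ by
constants, we arrange that $a(\eta)=b(\eta)=1$. Then $a$ and $b^{-1}$ together
define a unit $\alpha$ near $\eta$, with $\alpha(\eta)=1$, and $f$ is given by
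\begin{equation}\label{eq:local}
x=\alpha u^m,\qquad y=\alpha^{-1}w^m .
\end{equation}
Choose $\gamma\in\fm$ with $\gamma^m=c$; then $\val(\gamma)=\ell(e')$. Make a
chart $\fU_\eta\to\fS_\gamma$ from $u$ and $w$, and lift $\alpha$ to a unit on
$\fU_\eta$. Since $(uw)^m=c$, the formulas \eqref{eq:local} now define a morphism
$\fU_\eta\to\fS_c$. The chart of $\fX$ is \'etale over $\fS_c$, so by (E1) this
morphism factors through a morphism $\fU_\eta\to\fX$ lifting $f$.

If $\eta$ is smooth, we do the same with $\fB$ in place of $\fS_c$ and
$\fS_\gamma$, and with the single formula $x=\alpha u^m$, where again
$\alpha(\eta)=1$.

Lemma~\ref{lem:glue} now gives a finite lift $\fX'\to\fX$ of $f$. By (G) its
generic fiber comes from a finite morphism $\psi:X'\to X$. The formal scheme
$\fX'$ has the charts just made at the points of $S$, and it inherits charts from
$\fX$ elsewhere. So it is a model of $\cC'$. Let $(X',V'\cup D')$ be the
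corresponding triangulated punctured curve, with skeleton $\Sigma'$.

\smallskip
\emph{The map on skeleta.} Since $\psi$ commutes with reduction, we have
$\psi^{-1}(V)=V'$, and $\psi$ induces the maps $\phi_{v'}$ on residue curves. The
formal fibers of unmarked closed points do not meet the skeleta. It remains to
examine $\psi$ on the formal fiber of a marked point $\eta$. There
\[ x=\alpha u^m\qquad\text{and}\qquad|\alpha-1|<1 . \]
In particular $x=0$ if and only if $u=0$, which gives $\psi^{-1}(D)=D'$.

Fix a point of this formal fiber with $u\neq0$, and call a function $h$
\emph{Gaussian} if $|h-\beta|\ge|h|$ at this point for all $\beta\in K$. This is
equivalent to $|h-\beta|=\max(|h|,|\beta|)$ for all $\beta$. As polynomials over
$K$ split into linear factors, the point lies on $\Sigma'$ if and only if $u$ is
Gaussian, and its image lies on $\Sigma$ if and only if $x$ is Gaussian. Since
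$|x-u^m|<|x|$, the function $x$ is Gaussian if and only if $u^m$ is. If $u$ is
Gaussian then so is $u^m$, by factoring $u^m-\beta$. Conversely,
$|u-\beta|<|u|$ implies $|u^m-\beta^m|<|u^m|$. Hence
$\psi^{-1}(\Sigma)=\Sigma'$.

Finally, $-\log|x|=m\,(-\log|u|)$. So $\psi$ maps the edge of $\eta$ onto the
edge of $f(\eta)$ with expansion factor $m$, and its restriction to $\Sigma'$ is
$\phi$.
\end{proof}

\begin{rem}
If $\cC'\to\cC$ is tame, then so is the lift $\psi$. Indeed, $\psi$ is \'etale
outside the formal fibers of the points of $S$. On such a fiber
$dx/du=u^{m-1}(m\alpha+u\,d\alpha/du)$, and $|\alpha-1|<1$ implies
$|u\,d\alpha/du|<1$. When $m$ is prime to $p$, the only possible ramification
point is therefore $u=0$, with index $m$. When $p$ divides $m$, the second factor
can vanish, so $\psi$ can have further ramification points off the skeleton. The
proof never needs to locate them.
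\end{rem}

\end{document}
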